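\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\E}{\mathrm{E}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\GMI}{{\cal I}_\mathrm{GMI}}

\begin{document}
\title{Closing the Gap to Capacity of Unipolar OFDM in Gaussian Optical Intensity Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how closely unipolar orthogonal frequency division multiplexing (OFDM) with Gaussian codebooks and nearest neighbor decoding can approach the capacity of the discrete-time Gaussian optical intensity channel under an average power constraint. A result of Zhou and Zhang leaves a gap of 0.07 bits at high signal-to-noise ratio (SNR). We construct a multi-component scheme whose gap tends to zero, using the same kind of codebooks and the same kind of linear receiver with successive cancellation. The gap also vanishes in dispersive channels without spectral nulls. Among schemes that combine their components sample by sample, the least number of components needed for a prescribed gap is $\log^*\SNR+O(1)$, where $\log^*$ is the iterated logarithm. When a memoryless nonlinearity is placed before the receiver's Fourier transform, our scheme achieves the capacity at every SNR. Some nonlinearity is necessary for this: we prove that the best rate of linear receivers is strictly below the capacity at every finite SNR, and is a vanishing fraction of it at low SNR.
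\end{abstract}

\section{Introduction}
\subsection{Background, Related Work, and Motivation}

An optical link with intensity modulation and direct detection accepts only nonnegative inputs, so OFDM must be made unipolar before it can be used there. The classical solutions are direct current offset OFDM (DCO-OFDM) \cite{CK96}, which spends optical power on a bias, and asymmetrically clipped OFDM (ACO-OFDM) \cite{AL06}, which gives up half of the subcarriers. Multi-component schemes \cite{EL14,W15,TVH15} recover the lost degrees of freedom by superposing several unipolar signals and decoding them successively. See \cite{survey} for a survey.

Zhou and Zhang \cite{ZZ} computed the information rates of these schemes in the Gaussian optical intensity channel (OIC). They assumed independent and identically distributed (i.i.d.) complex Gaussian (ICG) codebooks and nearest neighbor decoding. Their main conclusion concerns frequency division multiplexed unipolar OFDM (FDM-UOFDM, also called layered ACO-OFDM) and enhanced unipolar OFDM (eU-OFDM). As the number of components grows, both come within
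\begin{equation}\label{oldgap}
\frac12\log_2\frac{4e}{\pi^2}\approx0.07\ \text{bits}
\end{equation}
of the high-SNR capacity. We know of no smaller gap proved under these assumptions. At low SNR much more is lost. Liu, Zhou, Huang and Zhang \cite{LZHZ} later found the rate of ACO-OFDM under the best possible receiver. The gain is $1/4$ bit at high SNR and $36.3\%$ at low SNR, and a gap to capacity remains in both regimes.

The difficulty lies in the decoder. One can map each Gaussian sample to a capacity-achieving intensity, in the manner of Gallager's mapping \cite{Gallager}, and decode by maximum likelihood. But the subcarriers can then no longer be decoded separately, which is the purpose of OFDM. Multilevel coding \cite{IH} reaches the mutual information in stages, but it uses the exact likelihood at each stage. For a single Gaussian codebook, the rate of nearest neighbor decoding is the generalized mutual information (GMI) \cite{Lapidoth,Zhang12}. Processing the output before decoding increases the GMI \cite{ZWSL,GNND,VGNND}, though in general not up to the mutual information. This leaves the question of whether Gaussian codebooks with nearest neighbor decoding on each subcarrier must lose anything at all in the OIC.

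\subsection{Summary of Contributions}

We answer this question with a scheme that we call successively refined unipolar OFDM (SR-UOFDM). Table I compares it with earlier schemes.
\begin{itemize}
\item With a receiver that only cancels decoded components, takes a discrete Fourier transform (DFT), and decodes each subcarrier by the nearest neighbor rule, the gap to capacity tends to zero at high SNR. This holds in flat channels and in dispersive channels without spectral nulls (Theorem 1 and Corollary 1).
\item For this receiver, and for transmitters that combine components sample by sample, $\log^*\SNR+O(1)$ components are necessary and sufficient for any fixed gap (Theorem 2).
\item With a memoryless nonlinear front end, SR-UOFDM achieves the capacity at every SNR (Theorem 3). A block version does the same in dispersive channels (Corollary 2).
\item No scheme with Gaussian codebooks and linear successive receivers achieves the capacity at any finite SNR (Theorem 4). Thus a vanishing gap cannot be strengthened to exact optimality for the receivers of \cite{ZZ}.
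\end{itemize}

Our transmitter generates an intensity sample by simulating a sequence of noisy observations of it. This sequence is the incremental channel of Guo, Shamai and Verd\'u \cite{GSV}, and is a discrete form of Eldan's stochastic localization \cite{Eldan,EAM}. We drive it with codewords through the Rosenblatt transform \cite{Rosenblatt}, and we control the discretization error by the argument behind Talagrand's transportation inequality \cite{Talagrand}. These tools are known. Our contribution is their use as an OFDM modulator, together with the resulting rate theorems and converses.

\begin{table}[t]
\centering
\caption{Gap to Capacity With Gaussian Codebooks (Number of Components Unrestricted)}
\begin{tabular}{l|l|l|l}
\hline
Scheme & Receiver & Gap as $\SNR\to\infty$ & Result\\\hline
ACO-OFDM & optimal & unbounded & \cite{LZHZ}\\
FDM-UOFDM, eU-OFDM & linear, nearest neighbor & 0.07 bits & \cite{ZZ}, Proposition 1\\
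SR-UOFDM & linear, nearest neighbor & 0 & Corollary 1\\
SR-UOFDM & memoryless front end, nearest neighbor & 0 (and 0 at every SNR) & Theorem 3\\\hline
\end{tabular}
\end{table}

\subsection{Organization and Notation}

Sec. II collects preliminaries and Sec. III constructs the scheme. Sec. IV treats high SNR and Sec. V treats arbitrary SNR. Sec. VI gives numerical values, and Sec. VII concludes.

Logarithms are natural unless a base is shown. The number of subcarriers $N$ is even and the DFT is unitary. Time domain signals are in lower case and their DFTs in upper case. The standard normal density and distribution function are $\phi$ and $\Phi$, and $Q=1-\Phi$. We write $y^+=\max(y,0)$ and $x_{<l}=(x_1,\dots,x_{l-1})$, and similarly $x_{\le l}$. Differential entropy is $h(\cdot)$. The least number of times that $\log$ must be applied to $y$ to obtain a value at most $1$ is $\log^*y$.

\section{Preliminaries}

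The Gaussian OIC is
\begin{equation}\label{flat}
r_n=s_n+z_n,\qquad s_n\ge0,
\end{equation}
with i.i.d. noise $z_n\sim{\cal N}(0,\sigma^2)$. The mean of $s_n$, averaged over time and over the codebook ensemble, may not exceed ${\cal E}>0$. Put $\SNR={\cal E}/\sigma$ and let ${\cal C}$ be the capacity. We use two facts from \cite{LMW09}:
\begin{equation}\label{known}
{\cal C}\ge\frac12\log\Big(1+\frac{e}{2\pi}\SNR^2\Big),\qquad \lim_{\SNR\to0}\frac{\cal C}{\SNR}=\infty .
\end{equation}
In a dispersive OIC with a real impulse response and a cyclic prefix, each block obeys
\begin{equation}\label{disp}
R_k=H_kS_k+Z_k,\qquad 0\le k\le N-1 .
\end{equation}
Its capacity ${\cal C}_H$ is the supremum of $I(\mathbf s;\mathbf r)/N$ over admissible inputs, with the prefix not counted. We put $\gamma_k=|H_k|^2/\sigma^2$. The flat channel (\ref{flat}) is the case $H_k\equiv1$.

As in \cite{ZZ}, codebooks are i.i.d. Gaussian and rates are measured by the GMI of nearest neighbor decoding. The next lemma is known \cite{Zhang12}, \cite[Appendix A]{ZZ}. A proof is included in Appendix A.

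\emph{Lemma 1}: Let $\xi\sim{\cal N}(0,\mathbf I_d)$, and let $y$ be a random vector in $\mathbb R^d$ with $0<\E\|y\|^2<\infty$. Suppose that codewords have i.i.d. symbols distributed as $\xi$. Suppose also that the pairs (transmitted symbol, observation) are i.i.d. copies of $(\xi,y)$, independent of the other codewords. Then the decoder that minimizes $\sum_i\|y^{(i)}-a\xi^{(i)}\|^2$, with $a=\E\langle y,\xi\rangle/d$, achieves every rate below
\begin{equation}\label{gmi}
\GMI(\xi,y)=-\frac d2\log(1-\Delta),\qquad \Delta=\frac{(\E\langle y,\xi\rangle)^2}{d\,\E\|y\|^2}.
\end{equation}
Moreover, $\GMI(\xi,y)\le I(\xi;y)$.

A complex subcarrier with $X\sim{\cal CN}(0,1)$ is the case $d=2$ after a phase rotation. Its rate is $-\log(1-|\E[Y\bar X]|^2/\E|Y|^2)$.

The following upper bound is proved in Appendix B by the duality method of \cite{LMW09}.

\emph{Lemma 2}: If no $H_k$ is zero and $\kappa^2=\frac1N\sum_k|H_k|^{-2}$, then
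\begin{equation}\label{ub}
{\cal C}_H\le\frac1N\sum_{k=0}^{N-1}\frac12\log\Big(\frac{e|H_k|^2}{2\pi}(\SNR+2.5\kappa)^2\Big).
\end{equation}

We next check that tuning the schemes of \cite{ZZ} cannot reduce (\ref{oldgap}). By \cite[Theorems 5 and 6]{ZZ}, their rate with $L$ components and power fractions $\lambda_l$ is
\begin{equation}\label{old}
{\cal R}_\mathrm{FDM}=\sum_{l=1}^L2^{-l-1}\log\big(1+2^{l-1}\pi\lambda_l^2\SNR^2\big),\qquad \sum_l\lambda_l=1.
\end{equation}

\emph{Proposition 1}: For every $L$ and every power allocation, ${\cal R}_\mathrm{FDM}\le\frac12\log\big(\frac\pi8(\SNR+2)^2\big)$.

\begin{IEEEproof}
Put $b_l=\sqrt{2^{l-1}\pi}$, and $\lambda_l=0$ for $l>L$. From $1+y^2\le(1+y)^2$ and Jensen's inequality,
\[
{\cal R}_\mathrm{FDM}\le\sum_{l\ge1}2^{-l}\log(1+b_l\lambda_l\SNR)
\le\sum_{l\ge1}2^{-l}\log(2^{-l}b_l)+\log\Big(\SNR+\sum_{l\ge1}b_l^{-1}\Big).
\]
The first sum on the right equals $\frac12\log\frac\pi8$, and $\sum_lb_l^{-1}=\pi^{-1/2}/(1-2^{-1/2})<2$.
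\end{IEEEproof}

Finally, let $s$ have law $P$ with variance $v_0\in(0,\infty)$, and let $w\sim{\cal N}(0,1)$ be independent of $s$. Let $v(t)$ be the minimum mean square error (MMSE) of estimating $s$ from $\sqrt t\,s+w$, and put $I(t)=I(s;\sqrt t\,s+w)$. The function $v$ is nonincreasing, and
\begin{equation}\label{immse}
v(t)\le\frac{v_0}{1+v_0t},\qquad I(t)=\frac12\int_0^tv(t')\,dt'.
\end{equation}
The inequality comes from the linear estimator, and the identity is the I-MMSE relation \cite{GSV}. If $s$ has a density and entropy power $\nu=e^{2h(s)}/(2\pi e)>0$, the entropy power inequality gives
\begin{equation}\label{epi}
I(t)\ge\tfrac12\log(1+\nu t).
\end{equation}

\section{Sample-Wise Multi-Component Schemes}

This section describes a class of transceivers and then specifies SR-UOFDM within it.

\subsection{Transceiver}

There are $L$ components, and each occupies all subcarriers. The input $\mathbf X_l$ of component $l$ is Hermitian symmetric. Its symbols are ${\cal CN}(0,1)$ for $0<k<N/2$ and real ${\cal N}(0,1)$ for $k=0,N/2$. Every pair $(l,k)$ with $0\le k\le N/2$ has its own message and its own codebook, whose codewords extend over many blocks. The inverse DFTs $\mathbf x_l$ therefore have i.i.d. ${\cal N}(0,1)$ entries. A \emph{sample-wise scheme} transmits
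\[
s_n=\psi(x_{1,n},\dots,x_{L,n}),
\]
where the mapper $\psi$ is nonnegative, with mean at most ${\cal E}$ and finite variance. Dropping the index $n$, define
\[
m_l=\E[s\mid x_{\le l}],\qquad v_l=\E(s-m_l)^2,\qquad \alpha_l=\E[sx_l].
\]
Then $v_L=0$. Since $\alpha_l=\E[(m_l-m_{l-1})x_l]$, we also have $\alpha_l^2\le v_{l-1}-v_l$.

The \emph{standard receiver} decodes the components in order. At stage $l$ it rebuilds $\mathbf m_{l-1}$ from the decoded components and cancels it, which gives
\[
Y_{l,k}=R_k-H_kM_{l-1,k}=H_k(S_k-M_{l-1,k})+Z_k .
\]
It then applies nearest neighbor decoding to each subcarrier separately. By the union bound, each stage may be analyzed with the earlier components known.

The pairs $(x_{l,n},s_n-m_{l-1,n})$ are i.i.d. over $n$ and have zero mean. Hence $\E[Y_{l,k}\bar X_{l,k}]=\alpha_lH_k$ and $\E|Y_{l,k}|^2=v_{l-1}|H_k|^2+\sigma^2$. By Lemma 1, the information rate is
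\begin{equation}\label{rate}
{\cal R}=\frac1N\sum_{k=0}^{N-1}\rho(\gamma_k),\qquad
\rho=\sum_{l=1}^L\rho_l,\qquad
\rho_l(\gamma)=\frac12\log\frac{v_{l-1}+1/\gamma}{v_{l-1}-\alpha_l^2+1/\gamma},
\end{equation}
with $\rho(0)=0$. This holds for every even $N$, with no limit in $N$ taken.

\subsection{The SR-UOFDM Mapper}

Fix a target law $P$ on $[0,\infty)$ with mean at most ${\cal E}$ and variance $v_0\in(0,\infty)$. Fix also $L\ge2$ and a number $\Gamma>0$, the largest $\gamma_k$ to be served. Set
\begin{equation}\label{par}
T=\Gamma L,\qquad \Lambda=\log(1+v_0T),\qquad \eta=e^{\Lambda/(L-1)}-1,\qquad
\epsilon_L=\eta(1+\Lambda)+\frac1{2L}.
\end{equation}
For $0\le l<L$ let $t_l=((1+\eta)^l-1)/v_0$, so that $t_0=0$ and $t_{L-1}=T$. Let $\delta_l=t_l-t_{l-1}$. Note that $\epsilon_L=O((1+\Lambda)^2/L)$ whenever $\Lambda\le L-1$. In particular, $\epsilon_L\to0$ as $L\to\infty$ with $P$ and $\Gamma$ fixed.

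Consider an auxiliary experiment in which $s\sim P$ is observed through
\begin{equation}\label{aux}
u_l=\sqrt{\delta_l}\,s+w_l,\qquad 1\le l<L,
\end{equation}
where the $w_l$ are i.i.d. ${\cal N}(0,1)$ and independent of $s$. The statistic $\theta_l=\sum_{j\le l}\sqrt{\delta_j}\,u_j$ is sufficient for $s$ given $u_{\le l}$. The posterior law of $s$ is $P_{\theta_l,t_l}$, where
\[
P_{\theta,t}(ds)\propto\exp(\theta s-ts^2/2)\,P(ds).
\]
Denote the mean of $P_{\theta,t}$ by $\mu(\theta,t)$. Given $u_{<l}$, the distribution function of $u_l$ is
\[
F_l(u\mid\theta_{l-1})=\int\Phi(u-\sqrt{\delta_l}\,s)\,P_{\theta_{l-1},t_{l-1}}(ds),
\]
which is smooth with a positive derivative.

The mapper runs this experiment with the observations generated first and $s$ generated last. It starts from $\theta_0=0$. For $l=1,\dots,L-1$, it solves
\begin{equation}\label{map}
F_l(u_l\mid\theta_{l-1})=\Phi(x_l)
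\end{equation}
for $u_l$ and sets $\theta_l=\theta_{l-1}+\sqrt{\delta_l}\,u_l$. It then outputs the $\Phi(x_L)$-quantile of $P_{\theta_{L-1},T}$ as $s$. Only one real number per sample is stored between stages. When $P$ is exponential, $P_{\theta,t}$ is a truncated normal law for every $t>0$.

Each step samples from the correct conditional law, so $(u_1,\dots,u_{L-1},s)$ has the joint law of (\ref{aux}). In particular $s\sim P$ exactly, and both input constraints hold. For $l<L$, (\ref{map}) makes $x_{\le l}$ and $u_{\le l}$ functions of each other. Hence
\[
m_l=\mu(\theta_l,t_l),\qquad v_l=v(t_l)\qquad(0\le l<L).
\]

The rate analysis rests on the fact that the codeword sample $x_l$ is very close to the innovation
\[
\tilde u_l=u_l-\sqrt{\delta_l}\,m_{l-1}=\sqrt{\delta_l}\,(s-m_{l-1})+w_l .
\]

\emph{Lemma 3}: For $1\le l<L$,
\begin{align}
\E(x_l-\tilde u_l)^2&\le\delta_l(v_{l-1}-v_l),\label{key}\\
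\alpha_l&\ge\sqrt{\delta_l}\,v_l.\label{alpha}
\end{align}
In addition, every function $\omega$ with $0\le\omega\le v$ satisfies
\begin{equation}\label{mesh}
\sum_{l=1}^{L-1}\delta_l\big(\omega(t_{l-1})-\omega(t_l)\big)\le\eta(1+\Lambda).
\end{equation}

\begin{IEEEproof}
Condition on a value of $u_{<l}$. Then $\tilde u_l=\tau(x_l)$ for a smooth increasing bijection $\tau$, and $x_l$ is still standard normal. Gaussian integration by parts, the bound $y\ge1+\log y$, and the change of variables formula for entropy give
\[
\E[x_l\tilde u_l]=\E\,\tau'(x_l)\ge1+\E\log\tau'(x_l)=1+h(\tilde u_l)-h(x_l).
\]
Since $h(x_l)=h(w_l)$, the difference of entropies is the mutual information between $s$ and $u_l$ under this conditioning. Averaging over $u_{<l}$ and using (\ref{immse}),
\[
\E[x_l\tilde u_l]\ge1+I(s;u_l\mid u_{<l})=1+I(t_l)-I(t_{l-1})\ge1+\tfrac12\delta_lv_l .
\]
Together with $\E x_l^2=1$ and $\E\tilde u_l^2=1+\delta_lv_{l-1}$, this proves (\ref{key}).

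Next, $\alpha_l=\E[(s-m_{l-1})x_l]$, and $x_l-\tilde u_l$ is a function of $u_{\le l}$. Therefore
\[
\alpha_l=\sqrt{\delta_l}\,v_{l-1}+\E[(m_l-m_{l-1})(x_l-\tilde u_l)].
\]
We have $\E(m_l-m_{l-1})^2=v_{l-1}-v_l$. By the Cauchy--Schwarz inequality and (\ref{key}), the last term is at least $-\sqrt{\delta_l}(v_{l-1}-v_l)$. This proves (\ref{alpha}).

Finally, $\delta_1=\eta/v_0$ and $\delta_{l+1}-\delta_l=\eta\delta_l$. Summation by parts bounds the left side of (\ref{mesh}) by
\[
\delta_1v_0+\eta\sum_{l=1}^{L-2}\delta_lv(t_l)\le\eta+\eta\int_0^Tv(t)\,dt\le\eta(1+\Lambda),
\]
where the last step uses (\ref{immse}).
\end{IEEEproof}

\section{Information Rates With the Standard Receiver}

This section removes the gap (\ref{oldgap}) and then finds how many components this takes.

\emph{Theorem 1}: If $P$ has entropy power $\nu>0$, then SR-UOFDM with the standard receiver satisfies
\begin{equation}\label{thm1}
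\rho(\gamma)\ge\frac12\log(1+\nu\gamma)-\epsilon_L\qquad(0\le\gamma\le\Gamma).
\end{equation}
In particular, let $P$ be exponential with mean ${\cal E}$, and let $\Gamma=\max_k\gamma_k$. Then at every SNR,
\begin{equation}\label{thm1b}
{\cal R}\ge\frac1N\sum_{k=0}^{N-1}\frac12\log\Big(1+\frac{e}{2\pi}|H_k|^2\SNR^2\Big)-\epsilon_L .
\end{equation}

\begin{IEEEproof}
Let $\gamma>0$ and define $f(y)=y^2/(y+1/\gamma)$, which is convex and increasing for $y\ge0$. For $l<L$, the bound $-\log(1-y)\ge y$ and (\ref{alpha}) give
\[
2\rho_l\ge\frac{\delta_lv_l^2}{v_{l-1}+1/\gamma}\ge\delta_lf(v_{l-1})-2\delta_l(v_{l-1}-v_l).
\]
The second inequality holds because $v_{l-1}+v_l\le2(v_{l-1}+1/\gamma)$. Now $f(v(t))$ is nonincreasing in $t$, and $\rho_L\ge0$. Summing over $l$ and applying (\ref{mesh}), we obtain
\begin{equation}\label{int}
\rho(\gamma)\ge\frac12\int_0^Tf(v(t))\,dt-\eta(1+\Lambda).
\end{equation}

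We compare $v$ with $v^*(t)=\nu/(1+\nu t)$. By (\ref{immse}) and (\ref{epi}), the function $W(t)=\int_0^t(v-v^*)$ is nonnegative. The function $\beta(t)=f'(v^*(t))$ is nonnegative and decreasing. Convexity of $f$ and integration by parts yield
\[
\int_0^T\big(f(v)-f(v^*)\big)\ge\int_0^T\beta\,(v-v^*)=\beta(T)W(T)-\int_0^T\beta'W\ge0 .
\]
Since $f(v^*(t))=(t+1/\nu)^{-1}-(t+1/\nu+\gamma)^{-1}$, we have
\[
\int_0^Tf(v^*)=\log(1+\nu\gamma)-\log\Big(1+\frac{\gamma}{T+1/\nu}\Big)\ge\log(1+\nu\gamma)-\frac1L .
\]
Substituting in (\ref{int}) proves (\ref{thm1}). The exponential law has $\nu=e{\cal E}^2/(2\pi)$, so (\ref{thm1b}) follows from (\ref{rate}).
\end{IEEEproof}

\emph{Note}: As a lower bound on mutual information, the sum in (\ref{thm1b}) also follows from the Zamir--Feder inequality \cite{ZF}. Theorem 1 shows that it is achieved with ICG codebooks and one-tap nearest neighbor decoders.

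\emph{Corollary 1}: If no $H_k$ is zero, then the scheme in (\ref{thm1b}) satisfies
\[
0\le{\cal C}_H-{\cal R}\le\log\Big(1+\frac{2.5\kappa}{\SNR}\Big)+\epsilon_L .
\]
Hence, for fixed $\{H_k\}$, the gap tends to zero as $\SNR\to\infty$ whenever $L/\log^2\SNR\to\infty$.

\begin{IEEEproof}
Subtract (\ref{thm1b}) from (\ref{ub}). Here $\Lambda=\log(1+L\,\SNR^2\max_k|H_k|^2)$, so $\Lambda^2/L\to0$ and $\epsilon_L\to0$.
\end{IEEEproof}

Far fewer components suffice asymptotically if the later ones are replaced by clipped DCO-OFDM signals of rapidly decreasing amplitude. In the flat channel, let $L_\varepsilon(\SNR)$ be the least $L$ for which some sample-wise scheme with the standard receiver has ${\cal R}\ge{\cal C}-\varepsilon$.

\emph{Theorem 2}: For every fixed $\varepsilon>0$, as $\SNR\to\infty$,
\[
L_\varepsilon(\SNR)=\log^*\SNR+O(1),
\]
where the bounded term depends on $\varepsilon$.

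\begin{IEEEproof}
Normalize ${\cal E}=1$, so that $\sigma=1/\SNR$, and assume $\SNR>1$.

\emph{Achievability.} Fix $a\in(0,1/20]$. Put $J=\log^*\SNR$, $a_1=a$, and $a_{j+1}=\exp(-1/(4a_j))$. The function $y^{-1}e^{-1/(4y)}$ increases on $(0,1/20]$ and is less than $1/4$ there, so $a_{j+1}\le a_j/4$. The numbers $b_j=1/(8a_j)\ge2.5$ satisfy $b_{j+1}=e^{2b_j}/8\ge e^{b_j}$. Hence $b_{J+1}\ge\SNR$, and so $a_{J+1}\le\sigma$.

Let $s_0$ be an SR-UOFDM signal with $L_0$ components, where $P$ is exponential with mean $1-4\sqrt a$ and $\Gamma=4/a^2$. Choose $L_0$ so that $\epsilon_{L_0}\le a$. This choice depends only on $a$. Transmit
\[
s=s_0+\sum_{j=1}^Jg_j,\qquad g_j=\big(\sqrt{a_j}+a_jx_{L_0+j}\big)^+ .
\]
The power constraint holds because $\sum_j\E g_j\le\sum_j2\sqrt{a_j}\le4\sqrt a$.

For the added components, $\alpha_{L_0+j}=a_j\Phi(a_j^{-1/2})\ge a_j/2$. The distortion $D_j=\mathrm{Var}(g_j)-\alpha_{L_0+j}^2$ is the mean square error of the best affine approximation of $g_j$ in terms of $x_{L_0+j}$. Using the unclipped signal as the approximation, with $x$ standard normal,
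\[
D_j\le a_j^2\,\E\big[((x-a_j^{-1/2})^+)^2\big]\le a_j^2e^{-1/(2a_j)}=a_j^2a_{j+1}^2 .
\]
Put $V_j=\sigma^2+\sum_{i=j}^J\mathrm{Var}(g_i)$, so that $V_{J+1}=\sigma^2$. Then $V_j\ge a_j^2/4$ for $1\le j\le J+1$. By (\ref{rate}),
\[
\rho_{L_0+j}=\frac12\log\frac{V_j}{V_{j+1}+D_j}\ge\frac12\log\frac{V_j}{V_{j+1}}-2a_j^2 .
\]
For the first $L_0$ components, the $g_j$ only raise the noise variance in (\ref{rate}) from $\sigma^2$ to $V_1$. Since $1/V_1\le\Gamma$, Theorem 1 shows that their total rate is at least $\frac12\log(\nu/V_1)-a$, where $\nu=e(1-4\sqrt a)^2/(2\pi)$. The logarithms telescope, and $2\sum_ja_j^2\le a$. Therefore
\[
{\cal R}\ge\frac12\log\Big(\frac e{2\pi}\SNR^2\Big)+\log(1-4\sqrt a)-2a .
\]
Choose $a$ so that $2a-\log(1-4\sqrt a)\le\varepsilon/2$. Lemma 2 then gives ${\cal R}\ge{\cal C}-\varepsilon$ for all large SNR, with $L_0+\log^*\SNR$ components.

\emph{Converse.} Take any sample-wise scheme with ${\cal R}\ge{\cal C}-\varepsilon$. Define
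\[
B_l=\varepsilon+\tfrac12\log(2\pi/e)+\rho_1+\dots+\rho_l>0 .
\]
By (\ref{known}), $B_L\ge\log\SNR$. Put $e_l=v_{l-1}-\alpha_l^2$. Since $e_l\ge v_l$, telescoping in (\ref{rate}) gives $B_L-B_{l-1}\le\frac12\log(1+v_{l-1}/\sigma^2)$. Hence
\begin{equation}\label{vlow}
v_{l-1}+\sigma^2\ge e^{-2B_{l-1}}.
\end{equation}

We claim that $\rho_l\le3+4e^{2B_{l-1}}$. If $\alpha_l^2\le(v_{l-1}+\sigma^2)/2$, then $\rho_l\le\frac12\log2$ and the claim holds. Otherwise, (\ref{vlow}) gives $\alpha_l^{-2}\le2e^{2B_{l-1}}$. In this case consider the independent events
\[
\{m_{l-1}\le2\}\qquad\text{and}\qquad\{\alpha_lx_l\le-2-|\alpha_l|\}.
\]
The first has probability at least $1/2$ by Markov's inequality. The second has probability
\[
Q(1+2/|\alpha_l|)\ge\phi(2+2/|\alpha_l|)\ge(2\pi)^{-1/2}e^{-4-4/\alpha_l^2}.
\]
When both occur, $s\ge0$ forces $s-m_{l-1}-\alpha_lx_l\ge|\alpha_l|$. Since $e_l=\E(s-m_{l-1}-\alpha_lx_l)^2$, it follows that
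\[
\rho_l\le\frac12\log\Big(1+\frac{\alpha_l^2}{e_l}\Big)\le\frac12\log\Big(1+2\sqrt{2\pi}\,e^{4+4/\alpha_l^2}\Big)\le3+\frac2{\alpha_l^2},
\]
which proves the claim.

Consequently $2B_l+4\le19e^{2B_{l-1}}\le\exp(2B_{l-1}+4)$. Iterating this and using $B_L\ge\log\SNR$, we get $\log^*\SNR\le L+1+\log^*(2B_0+4)$. The last term depends only on $\varepsilon$.
\end{IEEEproof}

\emph{Note}: For $\SNR\ge1$, (\ref{old}) is at most $(1-2^{-L})\log\SNR+O(1)$, uniformly in $L$. The schemes of \cite{ZZ} therefore need at least $\log_2\log\SNR-O(1)$ components even to keep the gap bounded.

\section{Achieving Capacity at Every SNR}

This section keeps the SR-UOFDM transmitter and changes only the cancellation step of the receiver. Consider the flat channel, and let $\gamma=\Gamma=1/\sigma^2$. At stage $l<L$, the receiver replaces $r-m_{l-1}$ by
\begin{equation}\label{front}
y_l=\E[s\mid r,x_{<l}]-m_{l-1}=\mu(\theta_{l-1}+\gamma r,\;t_{l-1}+\gamma)-\mu(\theta_{l-1},t_{l-1}).
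\end{equation}
This is computed separately for each sample. It is followed, as before, by a DFT and nearest neighbor decoding on each subcarrier. Component $L$ is given rate zero, so it is a single codeword drawn from the ensemble. Conditional mean processing of this kind was introduced for a single codebook in \cite{ZWSL,GNND}.

\emph{Theorem 3}: Let $I=I(s;s+z)$ with $s\sim P$. SR-UOFDM with the front end (\ref{front}) achieves
\begin{equation}\label{thm3}
{\cal R}\ge I-\epsilon_L-\sqrt{2\epsilon_LI}.
\end{equation}
Consequently, at every SNR and for every even $N$, the supremum of its rate over $P$ and $L$ equals ${\cal C}$.

\begin{IEEEproof}
The observation $r$ adds $\gamma$ to the precision $t_{l-1}$ of the observations $u_{<l}$. Hence
\[
p_l:=\E y_l^2=v(t_{l-1})-v(t_{l-1}+\gamma).
\]
Let $c_l=|\E[y_lx_l]|/\sqrt{p_l}$, with $c_l=0$ if $p_l=0$. The pairs $(x_{l,n},y_{l,n})$ are i.i.d. with zero mean, so every subcarrier has the same correlation coefficient $c_l$. By Lemma 1,
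\[
{\cal R}=-\frac12\sum_{l<L}\log(1-c_l^2)\ge\frac12\sum_{l<L}c_l^2 .
\]

The variable $w_l$ is independent of $(s,r,u_{<l})$. Therefore $\E[y_l\tilde u_l]=\sqrt{\delta_l}\,\E[y_l(s-m_{l-1})]=\sqrt{\delta_l}\,p_l$. By (\ref{key}) and the Cauchy--Schwarz inequality,
\[
\sqrt{\delta_lp_l}\le c_l+\sqrt{\delta_l(v_{l-1}-v_l)}.
\]
Minkowski's inequality now gives
\begin{equation}\label{mink}
\Big(\sum_{l<L}\delta_lp_l\Big)^{1/2}\le\sqrt{2{\cal R}}+\Big(\sum_{l<L}\delta_l(v_{l-1}-v_l)\Big)^{1/2}.
\end{equation}
The last term is at most $\sqrt{\epsilon_L}$ by (\ref{mesh}). For the left side, use the monotonicity of $v$ and apply (\ref{mesh}) with $\omega(t)=v(t+\gamma)$:
\[
\sum_{l<L}\delta_lp_l\ge\int_0^Tv-\int_\gamma^{T+\gamma}v-\eta(1+\Lambda)
=2I-\int_T^{T+\gamma}v-\eta(1+\Lambda)\ge2I-2\epsilon_L .
\]
Here we used (\ref{immse}) twice, for $\int_0^\gamma v=2I$ and for $\int_T^{T+\gamma}v\le\gamma/T=1/L$. Thus $\sqrt{\cal R}\ge\sqrt{(I-\epsilon_L)^+}-\sqrt{\epsilon_L/2}$, which implies (\ref{thm3}).

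It remains to see that laws of finite variance approach ${\cal C}$. For any admissible $s$, the input $\min(s,A)$ is admissible and bounded, and converges to $s$ as $A\to\infty$. The claim follows because mutual information is lower semicontinuous under weak convergence.
\end{IEEEproof}

\emph{Note}: The transmitted samples have law $P$ exactly. The theorem therefore also gives the capacity when a peak constraint or a dimming constraint on the mean is added.

In a dispersive channel the best input need not be i.i.d., so we let the mapper and the front end act on whole blocks.

\emph{Corollary 2}: With a block mapper, a block front end, and one nearest neighbor decoder per component, SR-UOFDM achieves every rate below ${\cal C}_H$, for every $\{H_k\}$ and every SNR.

\begin{IEEEproof}
Let $P$ be a bounded admissible law on $[0,\infty)^N$. By truncation, such laws approach ${\cal C}_H$. Use (\ref{aux}) with vectors, and with equal steps $\delta_l=\delta$, so that $T=(L-1)\delta$. Generate the coordinates of each $\mathbf u_l$, and finally those of $\mathbf s$, one at a time. Each is obtained as a conditional quantile, given all coordinates generated earlier, from the corresponding coordinate of $\mathbf x_l$.

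Let $v(t)$ now be the MMSE summed over the block, for which the I-MMSE relation still holds \cite{GSV}. The map $\tau$ in Lemma 3 becomes triangular with $\partial_n\tau_n>0$. Conditionally on $\mathbf u_{<l}$,
\[
\E\langle\mathbf x_l,\tilde{\mathbf u}_l\rangle=\sum_n\E\,\partial_n\tau_n\ge N+\sum_n\E\log\partial_n\tau_n=N+h(\tilde{\mathbf u}_l)-h(\mathbf x_l).
\]
So (\ref{key}) holds with the squared norm on the left.

Take $\mathbf y_l=\E[\mathbf s\mid\mathbf r,\mathbf x_{<l}]-\mathbf m_{l-1}$ and $p_l=\E\|\mathbf y_l\|^2$. Lemma 1 with $d=N$ gives component $l$ at least $(\E\langle\mathbf y_l,\mathbf x_l\rangle)^2/(2p_l)$ nats per block. Thus (\ref{mink}) holds with $N{\cal R}$ in place of ${\cal R}$, and its last term is at most $\sqrt{\delta v_0}$.

Let $v(t|\mathbf r)$ be the MMSE when $\mathbf r$ is also observed. It is nonincreasing and at most $v_0$, and $p_l=v(t_{l-1})-v(t_{l-1}|\mathbf r)$. Write $\boldsymbol\theta=\boldsymbol\theta_{L-1}$. The I-MMSE relation, used with and without conditioning on $\mathbf r$, gives
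\[
\sum_{l<L}\delta p_l\ge2I(\mathbf s;\boldsymbol\theta)-2I(\mathbf s;\boldsymbol\theta\mid\mathbf r)-\delta v_0=2I(\boldsymbol\theta;\mathbf r)-\delta v_0 .
\]
Let $\delta\to0$ and $T\to\infty$. Then $\boldsymbol\theta/T\to\mathbf s$ in probability, so $\liminf I(\boldsymbol\theta;\mathbf r)\ge I(\mathbf s;\mathbf r)$ by lower semicontinuity.
\end{IEEEproof}

We now show that the nonlinearity at the receiver cannot be removed. Define a \emph{linear-receiver scheme} for (\ref{flat}) as follows.
\begin{itemize}
\item A frame of any length $n$ carries finitely many independent standard Gaussian vectors $\xi_j$, each from its own i.i.d. codebook.
\item The input $\mathbf s\in[0,\infty)^n$ is an arbitrary function of these vectors that meets the power constraint.
\item Stage $j$ forms a square integrable vector $y_j=\mathbf A_j\mathbf r+\mathbf b_j$, where $\mathbf A_j$ and $\mathbf b_j$ are arbitrary functions of $\xi_{<j}$. It then applies nearest neighbor decoding.
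\end{itemize}
The rate is $\frac1n\sum_j\GMI(\xi_j,y_j)$. This class contains the schemes analyzed in \cite{ZZ} and those of Sec. IV. Let ${\cal C}_\mathrm{lin}$ be the supremum of the rate over the class.

\emph{Theorem 4}: At every $\SNR\in(0,\infty)$,
\[
{\cal C}_\mathrm{lin}<{\cal C}\qquad\text{and}\qquad{\cal C}_\mathrm{lin}\le\log(1+\SNR).
\]
Moreover, ${\cal C}-{\cal C}_\mathrm{lin}\to0$ as $\SNR\to\infty$, and ${\cal C}_\mathrm{lin}/{\cal C}\to0$ as $\SNR\to0$.

\begin{IEEEproof}
Normalize $\sigma=1$. We use the insensitivity of nearest neighbor decoding to the noise law, an idea due to Lapidoth \cite{Lapidoth}. Replace the noise by any i.i.d. noise $z'$ with zero mean and unit variance, and let $\mathbf r'$ be the output. Neither $\E\langle y_j,\xi_j\rangle$ nor $\E\|y_j\|^2$ changes. By Lemma 1 and data processing, $\GMI(\xi_j,y_j)\le I(\xi_j;\mathbf r'\mid\xi_{<j})$. The chain rule and the concavity of mutual information in the input law give
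\begin{equation}\label{worst}
{\cal R}\le\frac1nI(\mathbf s;\mathbf r')\le I(s;s+z').
\end{equation}
Here $s$ has the time-averaged marginal law of $\mathbf s$. This law does not depend on $z'$, and it lies in the set ${\cal P}$ of laws on $[0,\infty)$ with mean at most ${\cal E}$.

First let $z'+1$ be exponential with mean one, as in the channel of \cite{Verdu}. Then $h(z')=1$. The variable $s+z'+1$ is nonnegative with mean at most ${\cal E}+1$, so its entropy is at most $1+\log({\cal E}+1)$. Hence ${\cal C}_\mathrm{lin}\le\log(1+\SNR)$. The two limits follow from Corollary 1 and from (\ref{known}).

For the strict inequality, let ${\cal G}$ be the set of measurable $g$ with $|g|\le1$ and $\int y^i\phi(y)g(y)\,dy=0$ for $i=0,1,2$. For $g\in{\cal G}$, the density $\phi(1+g)$ has zero mean and unit variance. Let $I_g(P)$ be the mutual information with this noise density and input law $P$. By (\ref{worst}),
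\[
{\cal C}_\mathrm{lin}\le\sup_{P\in{\cal P}}\Psi(P),\qquad \Psi(P)=\inf_{g\in{\cal G}}I_g(P).
\]

We first show that this supremum is attained. The set ${\cal P}$ is weakly compact. For $r'=s+z'$,
\[
h(r')=\E\log\big(\pi(1+r'^2)\big)-D(P_{r'}\|P_\mathrm{Cauchy}),
\]
where $P_\mathrm{Cauchy}$ is the standard Cauchy law. The first term is weakly continuous on ${\cal P}$, because the bound $\E|r'|\le{\cal E}+1$ gives uniform integrability. The divergence is lower semicontinuous. So each $I_g$ is upper semicontinuous, and hence so is $\Psi$. Let $P_0$ maximize $\Psi$. If $P_0$ is a point mass, then $\Psi(P_0)=0<{\cal C}$. Otherwise it suffices to prove $\Psi(P_0)<I_0(P_0)$, since $I_0(P_0)\le{\cal C}$.

Let $s\sim P_0$, let $q$ be the density of $s+z$ with $z$ Gaussian, and put $f(y)=\E\log q(s+y)$. Since $q\le1$ and $h(s+z)$ is finite, $\int\phi|f|<\infty$. Take $g\in{\cal G}$ and $|\lambda|\le1$, and let $z'$ have density $\phi(1+\lambda g)$. Bounding the entropy of $s+z'$ by its cross entropy with $q$ gives
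\[
h(s+z')\le h(s+z)-\lambda\int\phi gf .
\]
Because the second moments of $z'$ and $z$ agree, $h(z')=h(z)-D(P_{z'}\|P_z)\ge h(z)-\lambda^2$. Therefore
\[
I_{\lambda g}(P_0)\le I_0(P_0)-\lambda\int\phi gf+\lambda^2 .
\]
If $\int\phi gf\ne0$ for some $g\in{\cal G}$, a small $\lambda$ of the same sign completes the proof.

Suppose instead that $\int\phi gf=0$ for all $g\in{\cal G}$. Then $f$ equals a polynomial of degree at most two on a set of full measure. Write
\[
\log q(y)=\log\phi(y)+K(y),\qquad K(y)=\log\E\,e^{ys-s^2/2}.
\]
The function $K$ is nondecreasing because $s\ge0$, and it is strictly convex because $s$ is not constant. For $y$ and a fixed $y_0$ in that set,
\[
\E[K(s+y)-K(s+y_0)]=f(y)-f(y_0)+(y-y_0)\E s+\tfrac12(y^2-y_0^2).
\]
The left side is nondecreasing and strictly convex in $y$. The right side is a polynomial of degree at most two. Such a polynomial is nondecreasing on a dense subset of $\mathbb R$ only if it is affine, which contradicts strict convexity.
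\end{IEEEproof}

\section{Numerical Results and Discussions}

Table II evaluates three closed-form bounds in the flat channel. The first is Proposition 1, which holds for all $L$ and all power allocations. The second is (\ref{thm1b}) as $L\to\infty$, and the third is Lemma 2. The SNR in dB is $10\log_{10}({\cal E}/\sigma)$.

\begin{table}[t]
\centering
\caption{Bounds in Bits per Channel Use, Rounded to Three Decimals}
\begin{tabular}{l|c|c|c|c}
\hline
SNR & 20 dB & 25 dB & 30 dB & 40 dB\\\hline
FDM-UOFDM and eU-OFDM, upper bound & 5.998 & 7.640 & 9.294 & 12.614\\
SR-UOFDM with the standard receiver, lower bound & 6.040 & 7.700 & 9.361 & 12.683\\
Capacity, upper bound & 6.075 & 7.712 & 9.365 & 12.684\\\hline
\end{tabular}
\end{table}

The second bound exceeds the first for all $\SNR\ge41$, that is, from about 16.2 dB. At low SNR the bound (\ref{thm1b}) is below the rate of ACO-OFDM. In that regime the improvement comes from Theorem 3, and Theorem 4 shows that every linear-receiver scheme achieves only a vanishing fraction of the capacity.

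Our estimates of the number of components are not practical. At 30 dB, for example, (\ref{par}) needs about $3\times10^4$ components to guarantee $\epsilon_L\approx0.02$ nats. The constant in Theorem 2 is also large. For a given mapper, the exact rate (\ref{rate}) may be much better than these estimates.

\section{Concluding Remarks}

Gaussian codebooks and nearest neighbor decoding on each subcarrier do not force any rate loss in the Gaussian OIC. With linear receivers, the best gap to capacity is positive at every finite SNR and tends to zero at high SNR. With a memoryless front end, it is zero at every SNR.

Several questions remain open. We have not found the exact value of ${\cal C}_\mathrm{lin}$ at finite SNR. The lower bound in Theorem 2 covers only sample-wise schemes with the standard receiver. The best mapper for a small fixed $L$ is unknown, and this is the case of most practical interest. Finally, all our results are in discrete time, and they do not address the nonnegativity of a bandlimited waveform between samples.

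\appendices
\section{Proof of Lemma 1}

We may assume $0<\Delta<1$, since the extreme cases are trivial. Put $D=\E\|y-a\xi\|^2/d$. Then $D+a^2=\E\|y\|^2/d$ and $D/(D+a^2)=1-\Delta$. For $\xi'\sim{\cal N}(0,\mathbf I_d)$ independent of $y$,
\[
\E\big[e^{-\|y-a\xi'\|^2/(2D)}\,\big|\,y\big]=(1-\Delta)^{d/2}\exp\Big(-\frac{d\|y\|^2}{2\E\|y\|^2}\Big).
\]
Let $\ell$ be the code length and fix $\zeta>0$. With probability tending to one, the metric of the transmitted codeword is below $\ell dD(1+\zeta)$, and $\sum_i\|y^{(i)}\|^2\ge\ell(1-\zeta)\E\|y\|^2$. Given such observations, Chernoff's bound shows that any one other codeword has metric below $\ell dD(1+\zeta)$ with probability at most $\exp(-\ell(\GMI-d\zeta))$. The union bound proves achievability.

For the last assertion, $\min_b\E\|\xi-by\|^2=d(1-\Delta)$. Hence $h(\xi\mid y)\le\frac d2\log(2\pi e(1-\Delta))$, which gives $I(\xi;y)\ge\GMI(\xi,y)$.

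\section{Proof of Lemma 2}

We first show that for $s\ge0$ and independent $z\sim{\cal N}(0,\sigma^2)$,
\begin{equation}\label{hub}
h(s+z)\le\log\big(e(\E s+2.5\sigma)\big).
\end{equation}
By scaling, take $\sigma=1$. Put $r=s+z$ and $\beta=\E s+1/\sqrt{2\pi}$, so that $\E r^+\le\beta$. Consider the density proportional to $e^{-y/\beta}$ for $y\ge0$ and to $e^{(1-y^2)/2}$ for $y<0$. Its normalizing constant is $\beta+\sqrt{\pi e/2}$. Bounding entropy by cross entropy,
\[
h(r)\le\log\big(\beta+\sqrt{\pi e/2}\big)+\frac{\E r^+}\beta+\frac12\E\big[(r^2-1)\mathbf 1_{r<0}\big].
\]
Given $s$, the last expectation equals $s^2Q(s)-s\phi(s)\le0$. Since $1/\sqrt{2\pi}+\sqrt{\pi e/2}<2.5$, (\ref{hub}) follows.

Now invert the circulant channel matrix in (\ref{disp}). This gives $\mathbf s+\tilde{\mathbf z}$, where each $\tilde z_n$ is ${\cal N}(0,\kappa^2\sigma^2)$. By subadditivity of entropy, (\ref{hub}), and concavity of the logarithm,
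\[
h(\mathbf r)\le\sum_k\log|H_k|+N\log\big(e({\cal E}+2.5\kappa\sigma)\big).
\]
Subtracting $h(\mathbf z)=\frac N2\log(2\pi e\sigma^2)$ and dividing by $N$ proves (\ref{ub}).

\end{document}
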